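\documentclass{article}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newenvironment{proof}{\noindent\emph{Proof. }}{\hfill$\square$\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PE}{\mathcal{P}_E}
\DeclareMathOperator{\sgn}{sign}

\title{Canonical projection tilings defined by energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the slopes whose canonical projection tilings of the plane are exactly the ground states of a finite range interaction between undecorated tiles.
The answer is the condition that Levitov found in 1988 to be necessary for strong local rules.
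Competing tilings are not assumed to be planar, and slopes need not be generic, algebraic or even computable.
In higher dimensions the condition is still necessary.
We show that it is sufficient for all quadratic slopes and, in dimension three, for large families of cubic and transcendental ones.
\end{abstract}

\section{Introduction}

A {\em canonical projection tiling} of $\R^d$ is obtained by digitizing a $d$-plane of $\R^n$, called its {\em slope}.
The Penrose, Ammann-Beenker and icosahedral tilings all arise in this way.
These tilings are the standard model of quasicrystals, and a basic question is which of them can be stabilized by short range forces.

\medskip
This question has mostly been studied through {\em local rules}, that is, finite sets of forbidden patterns \cite{Bur88,Kat88,Lev88,Soc90,Le97,BF15,BF17}.
In particular, B\'edaride and Fernique \cite{BF18} determined when forbidden patterns single out a generic slope among the planar tilings with generic slopes.
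Such a slope is always algebraic \cite{Le97,BF18}.

Local rules, however, only describe interactions whose terms can all be minimized at once, and general interactions can do more.
G\"ahler and Jeong \cite{GJ95} argued that the Ammann-Beenker tilings, which have no local rules \cite{Bur88}, are the ground states of a cluster interaction.
Indeed, an alternation rule confines octagonal tilings to a one-parameter family of slopes, in which the Ammann-Beenker slope optimizes a tile frequency \cite{Kat95,BF13}; see \cite{BF15} for other rotational symmetries.
On specially designed alphabets, Mi\k{e}kisz \cite{Mie98} built uncountably many ground states which no forbidden patterns define (see also \cite{WN17}).
These examples leave open which slopes are ground states.

\medskip
More precisely, let $E$ be a $d$-plane of $\R^n$ with no zero Grassmann coordinate, so that all the tiles occur.
We say that $E$ is {\em characterized by energy} if some finite range interaction has for ground states exactly the invariant measures carried by the canonical projection tilings of slope $E$.
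The energy is minimized over all tilings, planar or not, and tiles carry no decoration.
The interaction may have a hard core, that is, give infinite energy to some patterns.

Keeping only $d+1$ coordinates projects $E$ onto a hyperplane of $\R^{d+1}$, called a {\em shadow}.
The non-zero integer vectors of a shadow are its {\em subperiods} \cite{BF15}.
We say that $E$ satisfies {\em Levitov's condition} if every irrational shadow has a subperiod which is not the projection of a rational vector of $E$.
When $E\cap\Z^n=\{0\}$, this just says that every shadow has a subperiod.
It is then the ``second intersection'' condition, which Levitov \cite{Lev88} showed to be necessary for strong local rules.
It is not sufficient for them, as the Ammann-Beenker tilings show.
Our main result is that it is the exact condition for ground states.

\begin{theorem}\label{th:plane}
For $d=2$ and any $n$, a slope is characterized by energy if and only if it satisfies Levitov's condition.
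\end{theorem}

\noindent This is the case $d=2$ of the following statement.

\begin{theorem}\label{th:any}
For any $n>d\geq2$, a slope characterized by energy satisfies Levitov's condition.
The converse holds if every shadow has $d-1$ independent subperiods, in particular if the slope is defined over a quadratic field.
\end{theorem}

We also show that, after a normalization, one needs no hard core.
The relevant slopes are called {\em braced} (Definition~\ref{def:braced}).
They include all those to which the above converse applies, as well as many three-dimensional slopes with only one subperiod direction per shadow.
The normalization, called {\em primitivity}, is achieved by dividing each coordinate by a positive integer.

\begin{theorem}\label{th:finite}
Let $E$ be a braced slope which is primitive or has rational cross-ratios.
Then $E$ is characterized by an interaction which consists of a price for each type of tile and a finite penalty for finitely many patterns.
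\end{theorem}

This gives uncountably many ground states on a fixed set of undecorated tiles, in the plane and in space.
Most of their slopes are not computable, so that even decorated local rules cannot enforce them \cite{FS18}.

\medskip
These results have three limits.
For $d\geq3$ the classification is not complete.
We do not decide when the hard core can be dropped for a non-primitive slope.
Finally, the interaction is tuned to the slope, and nothing is claimed about its perturbations.

\medskip
Sections~\ref{sec:tilings} and~\ref{sec:subperiods} set up the definitions.
Section~\ref{sec:necessity} proves that Levitov's condition is necessary.
The converse takes three steps: tile prices select the mean slope (Section~\ref{sec:prices}), forbidden patterns then leave only periodic modulations of planar tilings (Section~\ref{sec:thresholds}), and these modulations are eliminated (Section~\ref{sec:energy}).
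Sections~\ref{sec:beenker} and~\ref{sec:algebraic} are devoted to examples.

\section{Canonical projection tilings and energy}
\label{sec:tilings}

Fix $n>d\geq2$ and vectors $v_1,\ldots,v_n$ of $\R^d$, any $d$ of which form a basis.
Let $\pi:\R^n\to\R^d$ send the basis vector $e_i$ to $v_i$.
For a set $H$ of indices, a subscript $H$ means that only the coordinates (or rows) in $H$ are kept.
The letters $B$, $I$ and $J$ always denote sets of $d$, $d+1$ and $d+2$ indices.

A {\em tile of type $B$} is a translate of the parallelotope spanned by the $v_i$, $i\in B$.
A {\em tiling} is a face-to-face tiling of $\R^d$ by such tiles.
It has a {\em lift}, that is, a continuous map $s:\R^d\to\R^n$ which is affine on tiles, sends each edge $v_i$ to an edge $e_i$, and sends vertices into $(\frac12+\Z)^n$.
The lift is unique up to $\Z^n$ and its Lipschitz constant is bounded independently of the tiling.
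We write $S=s(\R^d)$.
The {\em position} of a tile is the image $x$ of its center.
For a tile of type $B$, one has $x_B\in\Z^B$ and the other coordinates are in $\frac12+\Z$.

\medskip
A {\em slope} is the image $E$ of an $n\times d$ matrix $M$ whose minors $G_B=\det M_B$, the Grassmann coordinates, are non-zero and have the signs of the $\det(v_i)_{i\in B}$.
The sign condition can always be met by a suitable choice of the $v_i$.
It gives $\det(\pi M)>0$, and we normalize $M$ by $\pi M=\mathrm{id}$.
The hyperplane $E_I$ is the kernel of the form
$$
\ell_I(x)=\det(x_I,M_I)=\sum_{i\in I}\pm G_{I\setminus i}\,x_i .
$$
Call $\gamma\in\R^n$ {\em regular} if $\ell_I(\gamma)\notin\ell_I(\Z^n)$ for every $I$.
For such a $\gamma$ we use the multigrid form of the cut and project construction \cite{DB81,GR86}.
Given $B$ and $k\in\Z^B$, let $q$ be the point of $\gamma+E$ with $q_B=k$.
Put a unit face of type $B$ at the position $x$ defined by $x_B=k$ and $x_l=\lfloor q_l\rfloor+\frac12$ for $l\notin B$.
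These faces form a surface $S_\gamma\subset\gamma+E+[-\frac12,\frac12]^n$, which is the lift of a tiling $T_\gamma=\pi(S_\gamma-\gamma)$.
By construction, if $k\in\Z^I$, $B\subset I$ and $x$ is the position in $S_\gamma$ of the tile of type $B$ with $x_B=k_B$, then
\begin{equation}\label{eq:sign}
\sgn\ell_I(k-x)=\sgn\ell_I(k-\gamma).
\end{equation}
The closure $\PE$ of the set of the $T_\gamma$ is the set of {\em canonical projection tilings} of slope $E$.

\medskip
A {\em state} is a translation invariant probability measure on the space of all tilings.
An example is the law $\mu_E$ of $T_\gamma$ for $\gamma$ uniform in $\R^n/\Z^n$.
If $E$ is {\em generic}, that is, lies in no rational hyperplane, then $\mu_E$ is the only state carried by $\PE$.

The {\em $R$-pattern} of a tile consists of the tiles which meet the ball of radius $R$ around its center.
There are finitely many $R$-patterns up to translation.
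An {\em interaction} of range $R$ gives each of them an energy in $\R\cup\{+\infty\}$.
The energy of a state is the sum of these energies weighted by the {\em frequencies} of the patterns, that is, their mean numbers per unit volume.
A {\em ground state} is a state of minimal energy.

\begin{definition}
A slope $E$ is {\em characterized by energy} if there is an interaction whose ground states are exactly the states carried by $\PE$.
\end{definition}

For generic $E$, this says that $\mu_E$ is the unique ground state.
We shall need the fact that tile frequencies are Grassmann coordinates even without planarity.

\begin{lemma}\label{lem:mean}
Let $\nu$ be an ergodic state and $M^\nu$ the expectation of $\nabla s$.
Almost surely, $s(y)=M^\nu y+o(|y|)$.
The frequency of the tiles of type $B$ is $\sgn(G_B)\det M^\nu_B$.
\end{lemma}

\begin{proof}
The maps $y\mapsto s(Ly)/L$ are uniformly Lipschitz.
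By the ergodic theorem their gradients almost surely converge weakly to $M^\nu$ as $L\to\infty$, so the maps converge locally uniformly.
The minors of the gradients then converge weakly as well (this is the weak continuity of Jacobians, see \cite{Bal77}).
Now $\det(\nabla s)_B$ has integral $\sgn(G_B)$ on a tile of type $B$ and vanishes on the other tiles.
\end{proof}

\noindent The image $E^\nu$ of $M^\nu$ is the {\em mean slope} of $\nu$.
We set $\ell^\nu_I(x)=\det(x_I,M^\nu_I)$.

\section{Subperiods}
\label{sec:subperiods}

From now on, the word {\em shadow} also refers to the set $I$ itself.
Its subperiods are the non-zero $p\in\Z^I$ with $\ell_I(p)=0$, and it is {\em rational} if $d$ of them are independent.
Each subperiod $p$ is the projection of a unique $\widehat p\in E$.
Levitov's condition asks that every irrational shadow have a subperiod with $\widehat p\notin\Q^n$.

A set of indices is {\em free} if the corresponding coordinates, seen as linear forms on $E$, are independent over $\Q$.
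A shadow is thus irrational if and only if it is free.

\medskip
Shadows will be compared inside sets $J$ of $d+2$ indices, which we call {\em frames}.
Given a frame, let $Y$ be the plane $\R^J/E_J$ and $z\mapsto z^*$ the projection onto it.
By Kronecker's theorem, $J$ is free if and only if $(\Z^J)^*$ is dense in $Y$.
For $a\in J$, set
$$
L_a=\R e_a^*,\qquad \Gamma_a=\{z\in\Z^J~|~z^*\in L_a\}=\Z e_a\oplus P_a,\qquad V_a=E_J\cap\R\Gamma_a .
$$
Here $P_a$ consists of $0$ and the subperiods of $J\setminus a$, and $\R\Gamma_a=\R e_a\oplus V_a$ is the real span of $\Gamma_a$.
The lines $L_a$ are distinct.
The {\em cross-ratios} of $J$ are those of any four of these lines, and the cross-ratios of $E$ are those of all its frames.

We denote by $\ell_a$ any non-zero multiple of $\ell_{J\setminus a}$.
It is a form on $Y$ with kernel $L_a$.
Whenever three indices $a,b,c$ of a frame are considered together, we choose the multiples so that
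$$
\ell_a+\ell_b+\ell_c=0 .
$$

\begin{definition}\label{def:braced}
A frame $J$ is {\em transversal} if each $\Gamma_a$ has rank $d$ and any two of them generate a subgroup of finite index of $\Z^J$.
It is {\em non-resonant} if $d=3$ and
\begin{itemize}
\item each $\Gamma_a$ has rank $2$ and any three of them generate a subgroup of finite index;
\item for any four indices, the tuples $(z_a^*)$ with $z_a\in\Gamma_a$ and $\sum z_a=0$ are dense in the plane of {\em quadrilaterals} $\{(w_a)~|~w_a\in L_a,~\sum w_a=0\}$.
\end{itemize}
In both cases the frame is {\em braced}.
A slope is braced if each of its irrational shadows lies in a braced frame.
\end{definition}

\begin{lemma}\label{lem:transversal}
If $E$ satisfies Levitov's condition and every shadow has $d-1$ independent subperiods, then every irrational shadow lies in a transversal frame.
\end{lemma}

\begin{proof}
Let $I$ be irrational.
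Take a subperiod $p$ and an index $j$ with $\widehat p_j\notin\Q$, and let $J=I\cup j$.
The group $\Gamma_j^*$ contains $e_j^*$ and $-\widehat p_je_j^*$, and $\Z^J/\Gamma_j$ has rank $2$.
Hence $(\Z^J)^*$ has rank at least $4$.
For $a\neq b$ this group embeds in $\Z^J/\Gamma_a\times\Z^J/\Gamma_b$, whose factors have rank at most $2$.
Thus $\Gamma_a$ and $\Gamma_b$ have rank $d$, their intersection has rank $d-2$, and their sum has rank $d+2$.
\end{proof}

\begin{lemma}\label{lem:span}
A braced frame $J$ is free, and any $d+1$ of its spaces $V_a$ span $E_J$.
\end{lemma}

\begin{proof}
The group $\Z^J\cap E_J$ equals $\Gamma_a\cap\Gamma_b$ for all $a\neq b$.
Counting ranks shows that it has rank $d-2$ in the transversal case and is trivial in the non-resonant case.
In both cases $\Gamma_a^*$ has rank $2$, hence is dense in $L_a$, and $J$ is free.

In the transversal case, $\R^J=\R e_a+\R e_b+V_a+V_b$ gives $V_a+V_b=E_J$.
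In the non-resonant case, the linear relations between four of the planes $\R\Gamma_a$ form a space of dimension $8-5=3$, which maps onto the plane of quadrilaterals.
The kernel is the space of relations between the four lines $V_a$.
It has dimension $1$, so these lines span $E_J$.
\end{proof}

An irrational braced slope is {\em primitive} if, for each index $i$, the $i$-th entries of the subperiods of the irrational shadows containing $i$ have greatest common divisor $1$.
This divisor is never $0$, because $i$ lies in a braced frame, where $\sum_{a\neq i}\Gamma_a$ has finite index.
Dividing each coordinate by the corresponding divisor yields a slope which is still braced and is primitive.

\medskip
The last lemma allows one to travel from shadow to shadow.

\begin{lemma}\label{lem:exchange}
Let $H$ be a set of indices which contains a free frame, and let $i\in H$.
Any two irrational shadows of $H$ containing $i$ are joined by a sequence of such shadows in which consecutive ones lie in a common free frame of $H$.
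\end{lemma}

\begin{proof}
Extend both shadows to free frames of $H$.
By Steinitz exchange, one passes from the first frame to the second through free frames, changing one index at a time and keeping $i$.
Consecutive frames share an irrational shadow which contains $i$.
\end{proof}

\section{From energy to subperiods}
\label{sec:necessity}

The first half of Theorem~\ref{th:any} rests on the mechanism behind Levitov's obstruction \cite{Lev88}: in the absence of subperiods, the flips caused by a small shift of $\gamma$ are far apart.
We perform these flips at random, in such a way that no frequency changes.

\begin{proposition}\label{prop:necessity}
Suppose that $E$ does not satisfy Levitov's condition.
Then, for every $R$, some state which is not carried by $\PE$ has the same frequencies of $R$-patterns as $\mu_E$.
In particular, $E$ is not characterized by energy.
\end{proposition}

\begin{proof}
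Let $\Pi=E\cap\Z^n$ and let $V$ be its real span.
There is an irrational shadow $I$ such that $\widehat p\in V$ for all its subperiods.
Choose $\gamma_0$ with $(\gamma_0)_I=0$ and $\ell_{I'}(\gamma_0)\notin\ell_{I'}(\Z^n)$ for all $I'\neq I$.
When a regular $\gamma$ tends to $\gamma_0$ with $\ell_I(\gamma)$ of fixed sign $\pm$, the surface $S_\gamma$ converges to a lift $S^\pm$.
Indeed, a rounding $\lfloor q_l\rfloor$ is discontinuous at $\gamma_0$ only if $B\cup l=I$ and $q_I\in\Z^I$, and it is then decided by this sign.
In that case $q_I$ is $0$ or a subperiod, so $q\in\gamma_0+V$.
Hence $S^+$ and $S^-$ coincide except above the $\rho$-neighborhood of $\pi V$, for some $\rho$.

Fix $\rho'$ much larger than $\rho$, $R$ and the tiles.
All the $S_\gamma$ are $\Pi$-periodic and $V/\Pi$ is compact.
So, if $U$ is a small ball centered at $\gamma_0$, then for regular $\gamma\in U+E$ the surface $S_\gamma$ coincides above the $\rho'$-neighborhood of $\pi V$ with $S^+$ or $S^-$, according to the sign of $\ell_I(\gamma)$.

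Given a regular $\gamma$, call {\em site} any $z\in\Z^n/\Pi$ with $\gamma-z\in U+E$.
Above the $\rho'$-neighborhood of $\pi(z+V)$, the surface $S_\gamma$ is $z+S^+$ or $z+S^-$.
If $U$ is small, these neighborhoods are disjoint for distinct sites.
Indeed, if two of them meet, then $z-z'$ is within bounded distance of $V$, which leaves finitely many possibilities modulo $\Pi$.
Since $z-z'$ is also within $\operatorname{diam}U$ of $E$, it belongs to $\Pi$.

Now take $\gamma$ uniform in $\R^n/\Z^n$, and modify $T_\gamma$ by choosing anew between $z+S^+$ and $z+S^-$ at each site, with independent fair coins.
This defines a state $\nu$.
Consider the tiles which meet the ball of radius $R+1$ around the origin.
They can only be affected if there is a site for which $w=z-\gamma$ has its projection $\pi w$ within $\rho'/2$ of $\pi V$.
They are then determined by $\pi w$ and the sign of this site.
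On this event, $w$ is distributed modulo $\Pi$ according to Lebesgue measure, on a set which is a product in the coordinates $(\pi w,\;w\bmod E)$.
The original sign is that of $-\ell_I(w)$.
It is therefore independent of $\pi w$, and it is fair because $U$ is symmetric about $\gamma_0$.
So $\nu$ and $\mu_E$ give the same frequencies to $R$-patterns.

Since $I$ is irrational, $\ell_I$ takes infinitely many values on the integer points within some bounded distance of $E$.
Taking differences gives $u\in\Z^n$ arbitrarily close to $E$ with $\ell_I(u)>0$.
With positive probability there are thus two sites $z$ and $z+u$, which receive the signs $-$ and $+$ respectively.
The left-hand side of \eqref{eq:sign} is then positive at $k=z_I$ and negative at $k=(z+u)_I$.
As $\ell_I(u)>0$, this happens in no $S_\gamma$, hence in no tiling of $\PE$.
\end{proof}

If $E$ has no period, then the coins have positive density and $\nu$ has positive entropy.
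Thus, when Levitov's condition fails for such a slope, every interaction for which $\mu_E$ is a ground state has residual entropy.

\section{From subperiods to tile prices}
\label{sec:prices}

We turn to the converse.
In what follows, $C$ denotes constants which depend only on $E$ and the $v_i$, and $R$ is large compared to them.
A tile is {\em legal} if its $R$-pattern occurs in some $T_\gamma$, and a tiling is legal if all its tiles are.
We write $\delta=\delta(\nu)$ for the frequency of illegal tiles in a state $\nu$.
We also fix a basis of the group of subperiods of each shadow.

The first lemma says that the mean slope can violate a subperiod only in proportion to $\delta$.
This linear bound is what makes finite penalties sufficient.

\begin{lemma}\label{lem:defects}
For every ergodic state $\nu$ and every basis subperiod $p$ of a shadow $I$,
$$
\|M^\nu-M\|\leq C(\delta+1/R)\qquad\textrm{and}\qquad|\ell^\nu_I(p)|\leq C\delta .
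$$
\end{lemma}

\begin{proof}
For $|y|\leq R/2$, the vector $s(y)-s(0)-My$ has norm at most $CR$.
Its norm is at most $C$ if the tile at the origin is legal, which fails with probability at most $C\delta$.
Its expectation is $(M^\nu-M)y$, and the first bound follows.

Fix a monotone lattice path from $0$ to $p$ in $\Z^I$.
Call {\em crossing} a pair $(k,t)$, where $k\in\Z^I$ and $t$ is a tile of some type $I\setminus l$ whose position $x$ is such that $x_I$ is the midpoint of an edge of the path translated by $k$.
Give this crossing the sign of $p_l\ell_I(e_l)$.
A tile of type $I\setminus l$ belongs to $|p_l|$ crossings.
By Lemma~\ref{lem:mean}, the signed frequency of crossings is therefore $\ell^\nu_I(p)$.

In $S_\gamma$, the crossings with a given $k$ correspond to the changes of sign of $\ell_I(\,\cdot-\gamma)$ along the translated path.
Their tiles are within distance $C$ of each other, and their signs add up to zero since $\ell_I(p)=0$.
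Hence, in an arbitrary tiling, a crossing $(k,t)$ with $t$ legal belongs to a packet of diameter at most $C$ and total sign zero, made of all the crossings $(k,t')$ with $t'$ in the $R$-pattern of $t$.
Two such packets are equal or disjoint.
The remaining crossings involve illegal tiles, and counting in a large ball gives the second bound.
\end{proof}

We now build a combination of minors which is positive when the subperiods are respected.
This use of minors is classical in the calculus of variations \cite{Bal77}.
It extends the optimization of tile frequencies in \cite{BF13,BF15}.

\begin{proposition}\label{prop:prices}
For every braced frame $J$ there is a linear combination $\Psi_J$ of tile frequencies such that $\Psi_J(\nu)\geq-C\delta$ for every ergodic state $\nu$.
Moreover, when $\delta=0$, one has $\Psi_J(\nu)=0$ if and only if $E^\nu_J=E_J$.
\end{proposition}

\begin{proof}
For $u,u'\in\R^J$, let $\Omega^\nu(u,u')=\det(u,u',M^\nu_J)$, and define $\Omega$ in the same way from $M$.
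By Lemma~\ref{lem:mean}, $\Omega^\nu(u,u')$ is a linear combination of tile frequencies.
Since no $e_a$ lies in $E_J$, some form $\sum w_at_a$ with all $w_a\neq0$ vanishes on $E_J$.
Multiplying it by $\sum t_b/w_b$ gives
\begin{equation}\label{eq:square}
-\sum_{a\neq b}\frac{w_a}{w_b}\,t_at_b=|t|^2\qquad\textrm{for }t\in E_J .
\end{equation}
To a relation $\sum_{a\in J}u_a=0$ with $u_a\in V_a$, we associate
$$
\Psi(\nu)=-\sum_{a\neq b}\frac{w_a}{w_b}\,\frac{\Omega^\nu(u_a,u_b)}{\Omega(e_a,e_b)} .
$$
Fix a small $\eta>0$.
If $\|M^\nu-M\|>\eta$, then $\delta\geq1/C$ by Lemma~\ref{lem:defects}, and $\Psi(\nu)\geq-C\delta$ because $\Psi$ is bounded.

Otherwise $\Omega^\nu$ is an area form on $\R^J/E^\nu_J$, close to $\Omega$.
Lemma~\ref{lem:defects} gives $|\Omega^\nu(e_a,u_a)|=|\ell^\nu_{J\setminus a}(u_a)|\leq C\delta$.
Hence $u_a=t_ae_a+O(\delta)$ modulo $E^\nu_J$, for bounded reals $t_a$.
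The vector $t=(t_a)$ is within $O(\delta)$ of $E^\nu_J$, and
$$
\Psi(\nu)=-\sum_{a\neq b}\frac{w_a}{w_b}\,\frac{\Omega^\nu(e_a,e_b)}{\Omega(e_a,e_b)}\,t_at_b+O(\delta).
$$
For small $\eta$, this quadratic form in $t$ is positive definite on $E^\nu_J$, by \eqref{eq:square} and continuity.
So $\Psi(\nu)\geq-C\delta$.
When $\delta=0$, it vanishes if and only if $t=0$, that is, if and only if all the $u_a$ lie in $E^\nu_J$.

By Lemma~\ref{lem:span}, there are finitely many relations whose terms $u_a$ together span $E_J$.
We let $\Psi_J$ be the sum of the associated $\Psi$.
\end{proof}

\noindent For some frames the mean slope is forced without any price.

\begin{lemma}\label{lem:isolated}
Let $J$ be a transversal frame with an irrational cross-ratio.
Then $E^\nu_J=E_J$ for every ergodic state with $\delta=0$.
\end{lemma}

\begin{proof}
The space $W=\Q^J/(\Q^J\cap E_J)$ has dimension $4$, and the $\Gamma_a$ span in it pairwise complementary planes $W_a$.
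By Lemma~\ref{lem:defects}, $E^\nu_J$ is within $C/R$ of $E_J$, and the projection onto $\R^J/E^\nu_J$ sends each $\Gamma_a$ into the line directed by $e_a$.
In particular this projection factors through $W\otimes\R$.

Let $a,b,c,i$ have an irrational cross-ratio.
Let $\Theta:W_a\to W_a$ be the projection onto $W_b$ along $W_c$, followed by the projection onto $W_a$ along $W_i$.
For four lines of a plane, the same composition is the multiplication by their cross-ratio.
So the map from $W_a\otimes\R$ to the line directed by $e_a$ in $\R^J/E^\nu_J$ is a left eigenvector of $\Theta$.
This eigenvector determines $E^\nu_J$, whose image in $W\otimes\R$ is spanned by the kernel of the eigenvector and the projection of this kernel onto $W_b\otimes\R$ along $W_c\otimes\R$.

All this applies to $E_J$, with an irrational eigenvalue.
The rational map $\Theta$ is thus not scalar, and has at most two eigendirections.
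This leaves at most one possibility for $E^\nu_J$ besides $E_J$, and a large $R$ excludes it.
\end{proof}

\section{From subperiods to thresholds}
\label{sec:thresholds}

In this section we fix a legal tiling with lift $S$.
We encode it by signs, as in \eqref{eq:sign}, and show that these signs are given by half-spaces, up to a periodic modulation.

Given three indices $a,b,c$ of a frame, we shall compare signs at points shifted by vectors $z_a,z_b,z_c\in\Z^J$.
Only finitely many such {\em shifts} are used in the paper.
They depend only on $E$, and $R$ is chosen after them.

\begin{lemma}\label{lem:signs}
\begin{enumerate}
\item For each $B$ and each integer vector $k$, exactly one tile of type $B$ has a position $x^B(k)$ with $x^B(k)_B=k_B$. The map $x^B$ is Lipschitz.
\item For $k\in\Z^I$, the sign $X_I(k)=\sgn\ell_I(k-x^B(k))$ does not depend on $B\subset I$, and it is invariant under the subperiods of $I$.
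\item In a frame $J$, let $X_a=\pm X_{J\setminus a}$ be the sign defined with $\ell_a$.
Call $k\in\Z^J$ {\em unanimous} if $X_a(k+z_a)=X_b(k+z_b)=X_c(k+z_c)$.
Consider a tile of type $B\subset J$ with position $x$.
The unanimous points with $k_B=x_B$ are within distance $C$ of $x_J$, and they are the same as in any $S_\gamma$ which agrees with $S$ on the $R$-pattern of this tile.
In particular, no point is unanimous if $\ell_a(z_a)+\ell_b(z_b)+\ell_c(z_c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,x'\in S$.
Cutting the segment from $\pi x$ to $\pi x'$ into pieces of length at most $R/2$ shows that $x'-x$ is within $C(1+|x'-x|/R)$ of $E$.
Since $E$ is a graph over $\R^B$, it follows that $|x'-x|\leq C(1+|x'_B-x_B|)$.
Two tiles of type $B$ with the same $B$-coordinates thus lie in a common $R$-pattern, and they coincide.
Moreover, every $R$-pattern contains a tile of type $B$, and the $R$-pattern of such a tile contains those whose $B$-coordinates differ from its own by $\pm e_i$.
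This proves the first point.

The same estimates give, for $x\in S$, $k\in\Z^I$ and $B\subset I$,
\begin{equation}\label{eq:far}
|\ell_I(k-x^B(k))-\ell_I(k-x)|\leq C\,(1+|k-x_I|/R).
\end{equation}
On the other hand, let $x$ be the position of a tile on whose $R$-pattern $S$ agrees with $S_\gamma$.
If $|k-x_I|$ is bounded by a constant, then $x^B(k)$ is the same in $S$ and in $S_\gamma$, so that \eqref{eq:sign} applies.

For the second point, take $x=x^{B_0}(k)$ for some $B_0\subset I$, and let $p$ be $0$ or a basis subperiod.
The vector $k-x_I$ has a single non-zero entry, so $|\ell_I(k-x)|\geq|k-x_I|/C$.
If this entry exceeds a suitable constant, then \eqref{eq:far} shows that $\ell_I(k+p-x^B(k+p))$ has the sign of $\ell_I(k-x)$ for all $B$ and $p$.
Otherwise it has the sign of $\ell_I(k-\gamma)$ for all $B$ and $p$.

For the third point, let $D=|k-x_J|$.
As $k_B=x_B$, one has $|(k-x_J)^*|\geq D/C$.
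The values of $\ell_a,\ell_b,\ell_c$ at $k-x_J$ add up to zero, so one of them is at least $D/C$ and another at most $-D/C$.
If $D$ exceeds a suitable constant, then by \eqref{eq:far} the point $k$ is unanimous neither in $S$ nor in $S_\gamma$.
Otherwise its three signs are the same in both.
In $S_\gamma$ they are the signs of three numbers with sum $\ell_a(z_a)+\ell_b(z_b)+\ell_c(z_c)$, whence the last claim.
\end{proof}

Call a function on a lattice {\em periodic} if it is invariant under a subgroup of finite index.
A {\em threshold} of an irrational shadow $I$ is a periodic function $\theta_I:\Z^I\to\R$ such that
$$
X_I(k)=\sgn(\ell_I(k)-\theta_I(k))\qquad\textrm{whenever }\ell_I(k)\neq\theta_I(k).
$$
Since $\ell_I$ has dense image on each subgroup of finite index, a threshold is unique.
It is therefore invariant under the subperiods of $I$.
In a frame, we write $\theta_a$ for the threshold of $J\setminus a$, scaled as $\ell_a$.

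\begin{proposition}\label{prop:thresholds}
Let $J$ be a braced frame.
Suppose that $s(y)_J$ is within $o(|y|)$ of $E_J$.
Then every shadow of $J$ has a threshold.
\end{proposition}

For octagonal tilings with the alternation rule, rigidity of this kind is due to Katz \cite{Kat95}.
Our proof averages the tiling along subperiods, so as to replace signs by real numbers.
It takes three lemmas, in which the assumptions of the proposition are in force.

\medskip
For distinct $a,b\in J$ and $B=J\setminus\{a,b\}$, define on $\Z^J$
$$
u_{ab}(k)=\ell_a(k-x^B(k)).
$$
This function has the sign $X_a$, takes its values in $\ell_a(e_b)(\frac12+\Z)$, and increases by $\ell_a(e_b)$ when $e_b$ is added to $k$.
So $u_{ab}(k)$ is determined by the values of $X_a$ on $k+\Z e_b$, and $u_{ab}$ is $\Gamma_a$-invariant.
It is also Lipschitz, and $u_{ab}(k)=\ell_a(k)+o(|k|)$ by assumption.

For a function on $P_b\simeq\Z^r$, let $\langle\,\cdot\,\rangle_{p\in P_b}$ be the limit of its averages over the boxes $\{1,\ldots,m\}^r$, along a fixed non-principal ultrafilter on $m$.
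Set
$$
\varphi_{ab}(k)=\langle u_{ab}(k+p)-u_{ab}(p)\rangle_{p\in P_b}.
$$
Then $\varphi_{ab}(k+z)=\varphi_{ab}(k)+\ell_a(z)$ for $z\in\Gamma_a+\Gamma_b$.
This is clear for $z\in\Gamma_a$ and for $z=e_b$, while for a basis vector of $P_b$ the averages telescope.
Define $h_{ab}:\Z^J\to Y$ by
$$
\ell_a(h_{ab}(k))=\ell_a(k)-\varphi_{ab}(k),\qquad \ell_b(h_{ab}(k))=\ell_b(k)-\varphi_{ba}(k).
$$
The map $h_{ab}$ is invariant under $\Gamma_a+\Gamma_b$.
It can be thought of as the mean value of $\gamma^*$ along the coset of $k$, up to a constant.

The lines $L_a$ and $L_b$ cut $Y$ into two closed double quadrants.
For $c\neq a,b$, let $Q_c$ be the one which contains $L_c$.
The first lemma bounds the variations of $h_{ab}$.

\begin{lemma}\label{lem:cone}
For $k\in\Z^J$ and $z\in\Gamma_c$, one has $h_{ab}(k+z)-h_{ab}(k)-z^*\in Q_c$.
\end{lemma}

\begin{proof}
We have $Q_c=\{\ell_a\ell_b\leq0\}$.
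If the claim fails then, after possibly exchanging $k$ and $k+z$, both $\varphi_{ab}$ and $\varphi_{ba}$ increase strictly from $k$ to $k+z$.
Hence $u_{ab}(k+p)<u_{ab}(k+p+z)$ for some $p\in P_b$.
Adding to $p$ a suitable multiple of $e_b$ gives $g_b\in\Gamma_b$ with $u_{ab}(k+g_b)<0<u_{ab}(k+g_b+z)$.
In the same way we get $g_a\in\Gamma_a$ for $u_{ba}$.
Let $k'=k+g_a+g_b$.
Then $X_a$ and $X_b$ are both negative at $k'$ and both positive at $k'+z$.
Since $X_c$ takes the same value at these two points, one of them is unanimous for the zero shifts.
This contradicts Lemma~\ref{lem:signs}.
\end{proof}

In a transversal frame, $h_{ab}$ is periodic because $\Gamma_a+\Gamma_b$ has finite index.
The second lemma reaches the same conclusion in a non-resonant frame, by a maximum principle.
It is not needed for Theorems~\ref{th:plane} and~\ref{th:any}.

\begin{lemma}\label{lem:maximum}
If $J$ is non-resonant and $L_a,L_b$ are not adjacent in the cyclic order of the five lines, then $h=h_{ab}$ is periodic.
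\end{lemma}

\begin{proof}
Name the other indices $1,2,3$ so that $Q_1\neq Q_2=Q_3$, and let $\Gamma=\Gamma_a+\Gamma_b$.

We first show that $h$ is bounded.
For $l\in\{1,2,3\}$, counting ranks gives a non-zero $z_0\in\Gamma_l\cap\Gamma$, and $z_0^*\neq0$.
For $z\in\Gamma_l$, Lemma~\ref{lem:cone} shows that all the translates of $h(k+z)-h(k)-z^*$ by $\Z z_0^*$ lie in $Q_l$.
This forces $h(k+z)-h(k)$ to be within bounded distance of $L_l$.
As $\Gamma+\Gamma_l$ has finite index, $\ell_l\circ h$ is bounded for each $l$, and so is $h$.

Let $\Gamma'=\bigcap_l(\Gamma+\Gamma_l)$, which has finite index.
Let $K$ be the closure of the image under $h$ of a coset of $\Gamma'$.
We must show that $K$ is a point.
We claim that, for distinct $l,m\in\{1,2,3\}$,
\begin{equation}\label{eq:meet}
K\cap(w_l+Q_l)\cap(w_m+Q_m)\neq\emptyset\quad\textrm{if }w_l\in K+L_l\textrm{ and }w_m\in K+L_m .
\end{equation}
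Take $k_l,k_m$ in the coset.
There are $z_l\in\Gamma_l\cap\Gamma'$ and $z_m\in\Gamma_m\cap\Gamma'$ such that $k_l+z_l\equiv k_m+z_m$ modulo $\Gamma$.
By non-resonance for the indices $a,b,l,m$, the corresponding pairs $(z_l^*,z_m^*)$ are dense in $L_l\times L_m$.
By Lemma~\ref{lem:cone}, the point $h(k_l+z_l)$ lies in $h(k_l)+z_l^*+Q_l$ and in $h(k_m)+z_m^*+Q_m$.
The claim follows by compactness.

Now let $m\in\{2,3\}$.
Consider the smallest parallelogram, possibly degenerate, which contains $K$ and has sides parallel to $L_1$ and $L_m$.
We show that its corners belong to $K$.
Take a corner as the origin of coordinates $(\xi,\eta)$ whose axes are parallel to $L_a$ and $L_b$.
Since these two lines separate $L_1$ from $L_m$, we can order and orient the axes so that, for some $\lambda,\lambda'>0$,
$$
L_1=\{\eta=\lambda\xi\},\qquad L_m=\{\eta=-\lambda'\xi\},\qquad K\subset\{\eta\leq\min(\lambda\xi,-\lambda'\xi)\}.
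$$
Both lines meet $K$.
Apply \eqref{eq:meet} to $w_1=(-\varepsilon,-\lambda\varepsilon)$ and $w_m=(\varepsilon,-\lambda'\varepsilon)$, with $\varepsilon>0$, to get a point $(\xi,\eta)\in K$.
If $\eta<-\max(\lambda,\lambda')\varepsilon$, then the first quadrant condition gives $\xi\leq-\varepsilon$ and the second gives $\xi\geq\varepsilon$, which is absurd.
So this point is within $O(\varepsilon)$ of the corner, and the corner is in $K$.

The parallelograms for $m=2$ and $m=3$ are thus both equal to the convex hull of $K$.
As $L_2\neq L_3$, this forces $K$ to lie in a line parallel to $L_1$.
Finally, apply \eqref{eq:meet} with the indices $2,3$ to any two points of $K$.
Since $L_1\cap Q_2=\{0\}$, these points coincide.
\end{proof}

\noindent The third lemma goes back from averages to signs.

\begin{lemma}\label{lem:back}
If $a,b,c$ are distinct and $h_{ab}$ and $h_{ac}$ are periodic, then $J\setminus a$ has a threshold.
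\end{lemma}

\begin{proof}
Let $u=u_{ba}+u_{ca}$ and $\tau=\ell_b(e_a)=-\ell_c(e_a)$.
Both terms of $u$ lie in $\tau(\frac12+\Z)$, and adding $e_a$ to $k$ changes them by $\tau$ and $-\tau$.
If $u(k)\neq0$, we can thus add a multiple of $e_a$ so that both terms have the sign of $u(k)$.
The resulting point is not unanimous for the zero shifts, and $X_a$ has not changed.
Therefore $X_a(k)u(k)\leq0$ for all $k$.
Averaging over $k+P_a$, where $X_a$ is constant, gives
$$
X_a(k)\,(\varphi_{ba}(k)+\varphi_{ca}(k)+\kappa)\leq0,\qquad\kappa=\langle u(p)\rangle_{p\in P_a}\in[-\infty,+\infty].
$$
Since $X_a$ takes both values, $\kappa$ is finite.
The sum in parentheses is $\theta_a(k)-\ell_a(k)$, where $\theta_a=\kappa-\ell_b\circ h_{ab}-\ell_c\circ h_{ac}$ is periodic.
\end{proof}

Among five lines, each one has two non-adjacent ones.
Proposition~\ref{prop:thresholds} thus follows for both kinds of braced frames.

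\section{From subperiods to energy}
\label{sec:energy}

Let $E$ be braced.
In the next three lemmas we consider a legal tiling in which every irrational shadow has a threshold.
The first one says that thresholds respect the concurrence of lines in $Y$, that is, the coincidences of \cite{BF18}.

\begin{lemma}\label{lem:concurrent}
Let $J$ be a free frame, and consider shifts such that $\ell_a(z_a)+\ell_b(z_b)+\ell_c(z_c)=0$.
Then $\theta_a(k+z_a)+\theta_b(k+z_b)+\theta_c(k+z_c)=0$ for all $k$.
In particular, for each $k$, the $d+2$ lines $\{\ell_a=\theta_a(k)\}$ of $Y$ have a common point.
\end{lemma}

\begin{proof}
The thresholds are constant on the cosets of some $N\Z^J$, and each coset is dense in $Y$.
The three numbers $\ell_i(k+z_i)-\theta_i(k+z_i)$, $i\in\{a,b,c\}$, have a constant sum on a coset.
If this sum were not zero, they would have the same sign for $k^*$ in a non-empty open triangle, and some point would be unanimous.
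\end{proof}

\noindent The second lemma gives two cases where no modulation is possible.

\begin{lemma}\label{lem:constant}
The thresholds of the shadows of a free frame with rational cross-ratios are constant.
If $E$ is primitive, then all thresholds are constant.
\end{lemma}

\begin{proof}
View the thresholds as functions on some $\Z^n/N\Z^n$, and let $\widehat\theta_I(\chi)$ be the coefficient of the character $\chi$ in $\theta_I$.
If $\widehat\theta_I(\chi)\neq0$, then $\chi$ is trivial on the subperiods of $I$ and on the $e_j$, $j\notin I$.

Suppose that this happens for some $\chi\neq1$, and take $i\in I$ with $\zeta=\chi(e_i)\neq1$.
Let $J\supset I$ be any free frame.
By Lemma~\ref{lem:concurrent}, there is $y\in Y\otimes\mathbb{C}$ with $\widehat\theta_a(\chi)=\ell_a(y)$ for all $a\in J$.
As $\widehat\theta_{J\setminus i}(\chi)=0$, the vector $y$ is a non-zero multiple of $e_i^*$.
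Hence $\widehat\theta_{I'}(\chi)\neq0$ for every shadow $I'\subset J$ which contains $i$.
In particular $\chi(k)=\zeta^{k_i}$.

By Lemma~\ref{lem:exchange}, this propagates to all the irrational shadows which contain $i$.
So $\zeta^{p_i}=1$ for all their subperiods $p$, which is impossible if $E$ is primitive.

Suppose instead that $J$ has rational cross-ratios, and take $a,b,c\in J\setminus i$.
The number $-\ell_a(e_i)/\ell_b(e_i)$ is a cross-ratio.
The values of $\ell_a,\ell_b,\ell_c$ at $e_i$ are thus proportional to non-zero integers $m,m',-m-m'$, with $m$ and $m'$ coprime.
Lemma~\ref{lem:concurrent} with the shifts $(m'e_i,-me_i,0)$ gives
$$
m\,\zeta^{m'}+m'\,\zeta^{-m}=m+m'.
$$
The points $\zeta^{m'}$, $\zeta^{-m}$ and $1$ of the unit circle are therefore collinear.
Two of them coincide, and then all three do by the same equation.
This gives $\zeta=1$, a contradiction.
\end{proof}

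\noindent The third lemma glues the shadows together.

\begin{lemma}\label{lem:glue}
If all thresholds are constant, then the tiling coincides with a tiling of $\PE$ outside a set of tiles of density zero.
\end{lemma}

\begin{proof}
Let $S_{\gamma_1}$ agree with $S$ on some $R$-pattern.
If $I=B\cup l$ is rational, then $x^B(k)_l$ is determined through the subperiods of $I$ by its values on any box of $\Z^B$ of side $C$.
Hence
\begin{equation}\label{eq:rational}
X_I(k)=\sgn\ell_I(k-\gamma_1)\qquad\textrm{for all rational $I$ and all $k$.}
\end{equation}
The signs determine the positions of the tiles, so we are done if every shadow is rational.
Otherwise there is a free frame.

We construct $\gamma\in\R^n$ with $\ell_I(\gamma)=\theta_I$ for every irrational $I$.
Lemma~\ref{lem:concurrent} provides its coordinates in a free frame.
Suppose that they are defined on a set $H$ containing this frame, and let $i\notin H$.
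Each irrational shadow of $H\cup i$ which contains $i$ prescribes a value of $\gamma_i$.
By Lemma~\ref{lem:exchange}, it suffices to compare two shadows of a common free frame $J\subset H\cup i$.
Lemma~\ref{lem:concurrent} gives a solution $\gamma'\in\R^J$ of all the equations in $J$.
Both $\gamma$ and $\gamma'$ solve the equation of $J\setminus i$, so they agree on $J\setminus i$ after adding to $\gamma'$ a vector of $E_J$.
Both prescribed values are then equal to $\gamma'_i$.

Next we check that $X_I(k)\,\ell_I(k-\gamma)\geq0$ also holds for rational $I$.
Take $j$ such that, on $E$, the coordinate $x_j$ is not a rational combination of the $x_i$, $i\in I$.
Then some subperiod of $I$ has $\widehat p_j\notin\Q$.
In the frame $J=I\cup j$, the group $\Gamma_j^*$ is thus dense in $L_j$, and all the shadows other than $I$ are irrational.
Take $a,b\in I$ and suppose that $\ell_j(k-\gamma)\neq0$.
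Translating $k$ by $\Gamma_j$ changes neither this number nor $X_j(k)$, and it can give the opposite sign to both $\ell_a(k-\gamma)$ and $\ell_b(k-\gamma)$.
As no point is unanimous for the zero shifts, $X_j(k)=\sgn\ell_j(k-\gamma)$.

Finally, $\gamma_t=(1-t)\gamma+t\gamma_1$ is regular for all but countably many $t\in(0,1]$.
Let $S'$ be a limit point of $S_{\gamma_t}$ as $t\to0$.
It is the lift of a tiling of $\PE$.
By \eqref{eq:rational} and the previous paragraph, it has the same signs as $S$ on rational shadows.
On an irrational shadow the signs can differ only where $\ell_I(k)=\ell_I(\gamma)$, that is, on a coset of a group of rank less than $d$.
So the positions $x^B(k)$ in $S$ and $S'$ agree outside a subset of $\Z^B$ of density zero.
\end{proof}

By the ergodic theorem, an ergodic state whose tilings almost surely satisfy this conclusion is carried by $\PE$.
We can now define the interactions.
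Since the energy of a state is the average of those of its ergodic components, only ergodic states need to be considered.

\medskip
\noindent{\em Proof of Theorem~\ref{th:finite}.}
Choose a braced frame $J(I)\supset I$ for each irrational shadow $I$.
Take the interaction whose energy is
\begin{equation}\label{eq:energy}
A\,\delta(\nu)+\sum_I\Psi_{J(I)}(\nu),
\end{equation}
where $A$ is a large constant.
It consists of tile prices and a penalty $A$ for each illegal $R$-pattern.
By Proposition~\ref{prop:prices}, the energy of an ergodic state is non-negative, and it vanishes if and only if $\delta=0$ and $E^\nu_J=E_J$ for all the chosen frames.
This holds for the ergodic states carried by $\PE$.
Conversely, if it holds, then almost every tiling is legal and has thresholds, by Lemma~\ref{lem:mean} and Proposition~\ref{prop:thresholds}.
They are constant by Lemma~\ref{lem:constant}, and $\nu$ is carried by $\PE$ by Lemma~\ref{lem:glue}.
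\hfill$\square$

\medskip
\noindent{\em Proof of Theorems~\ref{th:plane} and~\ref{th:any}.}
Necessity is Proposition~\ref{prop:necessity}.
For $d=2$, Levitov's condition gives every shadow a subperiod, so only the converse in Theorem~\ref{th:any} remains.
By Lemma~\ref{lem:transversal}, the frames $J(I)$ can be chosen transversal.
We start from \eqref{eq:energy} with $A=+\infty$, and add terms which measure the modulations.

Let $I$ be such that $J=J(I)=I\cup a$ has an irrational cross-ratio.
Choose $b,c\in I$, and let $B=J\setminus\{a,b\}$ and $\omega=2|\ell_a(e_b)\ell_b(e_a)|$.
For each $i\in I$, give a legal tile of type $B$ with position $x$ the additional energy
$$
f_i=\#\{k\in\Z^J~|~k_B=x_B,~k\textrm{ is unanimous for the shifts }(e_i,0,0)\}-\ell_a(e_i)^2/\omega .
$$
The count is made in any $S_\gamma$ containing the $R$-pattern of the tile.
By Lemma~\ref{lem:signs} it depends only on this pattern.

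Let $\nu$ be ergodic with $\delta=0$.
By Lemma~\ref{lem:isolated} and Proposition~\ref{prop:thresholds}, the shadows of $J$ almost surely have thresholds, which are invariant under some $N\Z^J$.
Lemma~\ref{lem:concurrent} involves only these shadows, so $\theta_a+\theta_b+\theta_c=0$.
Ties aside, $k$ is unanimous when the three numbers
$$
\ell_a(k+e_i)-\theta_a(k+e_i),\qquad\ell_b(k)-\theta_b(k),\qquad\ell_c(k)-\theta_c(k)
$$
have the same sign.
Their sum is $\sigma(k)=\ell_a(e_i)-(\theta_a(k+e_i)-\theta_a(k))$.
On a coset of $N\Z^J$, this says that $k^*$ lies in a triangle, whose area in the coordinates $(\ell_a,\ell_b)$ is $\sigma^2/2$.

Let $q\in E$ be such that $q_B=k_B$.
Then $\ell_a(k)=\ell_a(e_b)(k_b-q_b)$ and $\ell_b(k)=\ell_b(e_a)(k_a-q_a)$.
Since $J$ is free, $(q_a,q_b)$ is equidistributed in $(\R/N\Z)^2$ when $k_B$ runs through a coset of $N\Z^B$, by Weyl's theorem.
In particular ties are negligible.
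By Lemma~\ref{lem:mean}, the $B$-coordinates of the tiles of type $B$ in a large ball are, up to a negligible part, the integer points of a large ellipsoid.
The mean number of unanimous points per tile of type $B$ is therefore the mean of $\sigma^2/\omega$ over $\Z^J/N\Z^J$.
As $\theta_a(k+e_i)-\theta_a(k)$ has mean zero, the mean of $f_i$ per tile of type $B$ is
$$
\frac{1}{\omega N^{d+2}}\sum_{k\in\Z^J/N\Z^J}\big(\theta_a(k+e_i)-\theta_a(k)\big)^2 .
$$
It is non-negative, and it vanishes for all $i\in I$ if and only if $\theta_I$ is constant.

The total energy of an ergodic state is thus non-negative.
It vanishes for the states carried by $\PE$, where thresholds are constant.
Conversely, if it vanishes, then thresholds exist as in the previous proof.
The threshold $\theta_I$ is constant by the above formula if $J(I)$ has an irrational cross-ratio, and by Lemma~\ref{lem:constant} otherwise.
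Lemma~\ref{lem:glue} concludes.
\hfill$\square$

\section{Beenker tilings and their generalizations}
\label{sec:beenker}

Take $g_1,\ldots,g_n\in\Z^d$, any $d$ of them independent, and positive reals $r_1,\ldots,r_n$.
The slope
$$
E=\{(g_i\cdot y/r_i)_{1\leq i\leq n}~|~y\in\R^d\}
$$
is that of a multigrid with rational directions $g_i$ and spacings governed by the $r_i$.

\begin{corollary}\label{cor:grids}
Let $d\in\{2,3\}$.
Suppose that any $d+1$ of the $r_i$ span the same $d$-dimensional $\Q$-subspace $\Lambda$ of $\R$, and that $E\cap\Z^n=\{0\}$.
Then $E$ is characterized by tile prices and finite penalties.
\end{corollary}

\begin{proof}
Up to a common factor, the coefficients of $\ell_I$ are non-zero rational multiples of the $r_i$, $i\in I$.
So each shadow has exactly one subperiod direction.
In a frame $J$, take a basis $\sum\alpha_ig_i=\sum\beta_ig_i=0$ of the integer relations, and let $f_i=(\alpha_i,\beta_i)$.
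Then $z^*=\sum z_ir_if_i$ identifies $Y$ with $\R^2$, and $L_i=\R f_i$.
All the cross-ratios are thus rational.
By Theorem~\ref{th:finite} it remains to see that $E$ is braced.
For $d=2$ this is Lemma~\ref{lem:transversal}.

Let $d=3$.
Given $I$, take a subperiod $p$ and an index $j$ with $\widehat p_j\notin\Q$, and let $J=I\cup j$.
Then $E_J\cap\Q^J=\{0\}$, so $(\Q^J)^*$ is a hyperplane $\{\psi_1(y_1)+\psi_2(y_2)=0\}$ of $\Lambda^2$.
It contains the vectors $r_if_i$.
If the forms $\psi_1$ and $\psi_2$ were dependent, four of the $r_i$ would lie in a plane of $\Lambda$.
Hence they are the first two coordinates in some basis $m_1,m_2,m_3$ of $\Lambda$.

Over $\Q$, the group $\Gamma_i^*$ is spanned by $m_3f_i$ and $(\beta_im_1-\alpha_im_2)f_i$.
The second vector is an injective linear function of $(\alpha_i^2,\alpha_i\beta_i,\beta_i^2)$, and any three of these triples are independent.
So any three $\Gamma_i$ generate a group of rank $5$.
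Four of the triples satisfy a relation with non-zero rational coefficients $\lambda_i$.
Then $q_1=(\lambda_i\beta_if_i)_i$ and $q_2=(\lambda_i\alpha_if_i)_i$ form a basis of the quadrilaterals.
Those which come from the $\Gamma_i$ include non-zero integer multiples of $m_3q_1$, $m_3q_2$ and $m_1q_1-m_2q_2$.
They are dense by Kronecker's theorem, so $J$ is non-resonant.
\end{proof}

The assumptions involve only the rational coordinates of the $r_i$ in a basis of $\Lambda$.
Varying this basis therefore gives uncountably many slopes on the same tiles.
For $n=d+2$, the absence of periods means that the $r_if_i$ are independent in $\Lambda^2$, which holds for $r_i$ in general position.

\medskip
The simplest case is $g=((1,0),(1,1),(0,1),(-1,1))$ and $r=(1,t,1,t)$, with $t>0$ irrational.
This is the family of octagonal tilings studied in \cite{Kat95,BF13}, whose Grassmann coordinates are proportional to
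$$
(G_{12},G_{13},G_{14},G_{23},G_{24},G_{34})=(1,t,1,1,2/t,1).
$$
Here the prices are explicit: a tile of type $13$ costs $2/t$, a tile of type $24$ costs $t$, and the four others cost $-1$.
Indeed, let $\rho_{ij}$ be the tile frequencies of an ergodic state.
By Lemma~\ref{lem:defects}, $\rho_{12},\rho_{14},\rho_{23},\rho_{34}$ agree up to $C\delta$.
By Lemma~\ref{lem:mean}, the Pl\"ucker relation $\rho_{13}\rho_{24}=\rho_{12}\rho_{34}+\rho_{14}\rho_{23}$ holds.
Hence
$$
\tfrac2t\,\rho_{13}+t\,\rho_{24}\;\geq\;2\sqrt{2\rho_{13}\rho_{24}}\;\geq\;\rho_{12}+\rho_{14}+\rho_{23}+\rho_{34}-C\delta,
$$
and for $\delta=0$ equality holds only if $E^\nu=E$.
This is the property required in Proposition~\ref{prop:prices}.
With a finite penalty for illegal patterns, $\mu_E$ is thus the unique ground state, for every irrational $t>0$.
The value $t=\sqrt2$ gives the undecorated Ammann-Beenker tilings.

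\section{Quadratic and cubic slopes}
\label{sec:algebraic}

Over a quadratic field, the coefficients of $\ell_I$ span a $\Q$-space of dimension at most $2$.
An irrational shadow thus has exactly $d-1$ independent subperiods.
They all come from rational vectors of $E$ if and only if $E\cap\Z^n$ has rank $d-1$.
Theorem~\ref{th:any} therefore gives a complete answer in every dimension.

\begin{corollary}
A slope defined over a real quadratic field is characterized by energy if and only if $E\cap\Z^n$ does not have rank $d-1$.
\end{corollary}

This covers the slopes of the Penrose, Ammann-Beenker, dodecagonal and icosahedral tilings.
The Penrose slope is not generic, and $\PE$ then consists of all the generalized Penrose tilings.

\medskip
Levitov \cite{Lev88} observed that his condition also allows cubic irrationalities in dimension three.
Most of these slopes turn out to be ground states, once normalized.

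\begin{corollary}
Let $d=3$ and $n\geq5$, and let $\mathbb{K}$ be a real cubic field.
Consider the slopes spanned by $n\times3$ matrices over $\mathbb{K}$, seen as points of $\Q^{9n}$.
Outside the zero set of a non-zero polynomial, these slopes are braced.
Once made primitive, they are characterized by tile prices and finite penalties.
\end{corollary}

\begin{proof}
Fix a frame $J$.
The proof of Corollary~\ref{cor:grids}, with $\Lambda=\mathbb{K}$, gives a matrix for which $J$ is non-resonant.
For this matrix, the spaces $\Q\Gamma_a$ and the spaces of relations between four of them are kernels of surjective $\Q$-linear maps.
Cramer's rule yields bases of these kernels which depend polynomially on the matrix, and which remain bases as long as certain determinants do not vanish.
The finite index conditions are of the same form.
So is the density condition, since three vectors of $\mathbb{K}^2$ generate a dense subgroup of $\R^2$ if and only if their three $2\times2$ minors form a $\Q$-basis of $\mathbb{K}$.
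Thus $J$ is non-resonant wherever some non-zero polynomial does not vanish.
We take the product of these polynomials over all frames and apply Theorem~\ref{th:finite}.
\end{proof}

\end{document}
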